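\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\bi}{\mathbf i}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Binary forms in involution]{Equations \\ for \\ binary forms in involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract:}
A binary form is in involution if its divisor is preserved by a M\"obius
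transformation of order two. For quintics, this is the vanishing of Hermite's
invariant. We give explicit determinantal equations for this condition in every
order $d\ge5$. They have degree $16d-24$, and we show that equations of degree
less than $2d-2$ cannot suffice. The corank of our matrix counts the involutions
of a stable form, and that of a second matrix counts all the automorphisms of a
form with distinct roots. Hence two ranks determine the reduced automorphism
group of a hyperelliptic curve of any genus. We also find the dimension, the
degree and defining equations of the variety which Abdesselam and Chipalkatti
attach to an arbitrary sign sequence.}

\bigskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The binary quintics and sextics whose roots are in involution form hypersurfaces,
and their equations go back to the nineteenth century. In order $d$, the
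corresponding variety has codimension about $d/2$ and degree of the order of $d^4$.
Abdesselam and Chipalkatti~\cite[\S1.5, \S4.8]{AC} point to the lack of equations
for it. They ask more generally for the dimension, degree and equations of a family
of varieties indexed by sign sequences. We answer these questions for all $d\ge5$.

An involution depends on two parameters, so that direct elimination leads to
equations whose degree is quadratic in $d$. We will instead recognise the
\emph{graph} of the involution as a common factor of certain covariants of degree
four. Only one variable then has to be eliminated, and the degree becomes linear
in $d$, which is the correct order of growth.

This section fixes the notation and recalls what was known. The results are
summarised in \S\ref{summary}. Three lemmas have computational proofs, and these
are collected in \S\ref{calculations}. Background on binary forms may be found
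in~\cite{Elliott,GY,Olver}.

\subsection{Polars}
We work over $\C$, and assume $d\ge5$ throughout. Let $S_d$ be the space of binary
forms of order $d$, regarded as functions on $\C^2$, and let $\P^d=\P S_d$. For
$x,y\in\C^2$, write $(x\,y)=x_1y_2-x_2y_1$. The polars $a_i=a_i(x,y)$ of $F\in S_d$
are defined by
\[ F(ux+vy)=\sum_{i=0}^d \binom di\, a_i(x,y)\, u^{d-i}v^i . \]
Thus $a_i$ is linear in $F$ and of orders $(d-i,i)$ in $(x,y)$. Moreover
$a_i(y,x)=a_{d-i}(x,y)$, and
\begin{equation}\label{taylor}
a_i(x,x+\epsilon z)=\sum_r\binom ir\,\epsilon^r\,a_r(x,z).
\end{equation}

\subsection{Covariants}
Transvectants are normalised by the symbolic formula
$(\alpha_x^m,\beta_x^n)_r=(\alpha\,\beta)^r\alpha_x^{m-r}\beta_x^{n-r}$. If $A$ is a
covariant of weight $w$, then its source (i.e., its leading coefficient), evaluated
on the polars $a_i(x,y)$, equals $(x\,y)^wA(x)$. We will use the classical
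protomorphs $P_2,\dots,P_d$, namely
\[ P_{2i}=(F,F)_{2i},\qquad P_{2i+1}=(F,P_{2i})_1 . \]
The covariant $P_k$ has weight $k$. Its source is $2a_0a_k$ for even $k$ and
$a_0^2a_k$ for odd $k$, plus terms which contain at least two factors $a_r$ with
$r>0$. In particular, $H=P_2$, $T=P_3$ and $P_4$ have sources
\[ 2(a_0a_2-a_1^2),\quad a_0^2a_3-3a_0a_1a_2+2a_1^3,\quad
2(a_0a_4-4a_1a_3+3a_2^2). \]

\subsection{Automorphisms}
For $F\ne0$, let $\Aut F\subseteq PGL_2$ be the stabiliser of the divisor of $F$.
Its elements of order two are the \emph{involutions of $F$}. As in~\cite{AC}, let
$\cX_d\subseteq\P^d$ be the closure of the set of forms which have an involution.
The graph of $g\in PGL_2$ is denoted by $\Gamma_g\subseteq\P^1\times\P^1$.

The form $F$ is \emph{stable} if each of its roots has multiplicity less than $d/2$.
It then has at least three distinct roots, so $\Aut F$ is finite. If $F$ is
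squarefree and $d$ is even, then $\Aut F$ is the reduced automorphism group of the
hyperelliptic curve $w^2=F(x)$.

\subsection{}
The equations of $\cX_5$ and $\cX_6$ are the skew invariants of degrees $18$ and $15$
(see~\cite[\S260]{Salmon} and~\cite{Chi}). The loci of hyperelliptic curves with a
given group were described in terms of invariants by Clebsch and Bolza~\cite{Bolza}
in genus $2$, and by Lercier and Ritzenthaler~\cite{LR} in genus $3$. In arbitrary
genus, Gutierrez and Shaska~\cite{GS} discuss the problem of finding equations for
the locus of curves with an extra involution, and give a birational parametrisation
instead. The conditions in~\cite{ODKD} for a tensor of arbitrary order to have a
plane of symmetry retain the plane as an unknown.

The closest earlier work is that of Berchenko and Olver~\cite{BO} (see
also~\cite[Ch.~8]{Olver}), who compute the symmetries of a given form from the
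rational functions
\[ J_3=T^2/H^3,\qquad J_4=F^2P_4/H^2 \]
on $\P^1$. The following is a version of their result. For completeness it is proved
in \S\ref{proof.BO}.

\begin{Lemma}\label{lemma.BO}\sl
Let $F$ be stable. Then $H\ne0$, and $J_3$ is not constant. Every germ of a
holomorphic map $\phi$ from $\P^1$ to $\P^1$ such that $J_3\circ\phi=J_3$ and
$J_4\circ\phi=J_4$ comes from an element of $\Aut F$.
\end{Lemma}

This does not by itself give equations in the coefficients of $F$, because the
numerators and denominators acquire common factors as $F$ specialises.

\section{Two Sylvester matrices}

\subsection{}
By a \emph{quadruple} we mean a sequence $\bi=(i_1,i_2,i_3,i_4)$ of integers between
$0$ and $d$ whose sum is $2d$. Define
\[ \Phi_\bi=a_{i_1}a_{i_2}a_{i_3}a_{i_4}-a_{d-i_1}a_{d-i_2}a_{d-i_3}a_{d-i_4},
\qquad \Psi_\bi=\frac{\Phi_\bi}{(x\,y)^3}. \]

\begin{Lemma}\label{lemma.diagonal}\sl
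The expression $\Psi_\bi$ is a polynomial, of degree $4$ in $F$ and of orders
$(2d-3,2d-3)$ in $(x,y)$. For $\bi=(1,1,d-2,d)$, we have
$\Psi_\bi(x,x)=(d-2)\,F(x)\,T(x)$.
\end{Lemma}
\demo See \S\ref{proof.diagonal}. \qed

\subsection{}
Let $k$ be an infinite field, and let $f_1,\dots,f_r\in k[y_1,y_2]$ be forms of orders
$e_1,\dots,e_r\le e$. Their \emph{Sylvester matrix} is the matrix of
\[ \bigoplus_i k[y]_{2e-1-e_i}\lra k[y]_{2e-1},\qquad (h_i)\longmapsto\sum h_if_i \]
in the monomial bases. It has $2e$ rows, and its \emph{corank} is $2e$ minus its rank.

If the $f_i$ are not all zero, then the corank is the order $m$ of their greatest
common divisor $f$. Indeed, the ideal of the $f_i/f$ contains two coprime forms of
order $e-m$, and hence it contains all forms of order $2e-1-m$.

\subsection{}
Take $k=\C(x_1,x_2)$. Let $M_F$ be the Sylvester matrix of all the $\Psi_\bi$, with
$e=2d-3$. It has $4d-6$ rows, and its entries are of degree $4$ in $F$.

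\begin{Theorem}\label{main}\sl
\begin{enumerate}
\item A nonzero form $F$ lies in $\cX_d$ if and only if $\corank M_F\ge1$. Thus the
coefficients (with respect to $x$) of the maximal minors of $M_F$ span an
$SL_2$-stable space of equations of degree $16d-24$, whose zero set is $\cX_d$.
\item If $F$ is stable, then the greatest common divisor of the $\Psi_\bi$ has divisor
$\sum\Gamma_\sigma$, where $\sigma$ runs over the involutions of $F$. Hence
$\corank M_F$ is the number of involutions of $F$.
\item The equations in {\rm(1)} generate the ideal of $\cX_d$ locally at each stable
form which has exactly one involution.
\end{enumerate}
\end{Theorem}

Since $\Psi_\bi$ is symmetric in $x$ and $y$, it defines a curve of degree $2d-3$ in
the plane $\operatorname{Sym}^2\P^1$. There the diagonal becomes a conic, and
$\Gamma_\sigma$ becomes the polar line of the centre of $\sigma$. So for stable $F$,
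the fixed part of this system of plane curves consists exactly of the polar lines of
the centres of involution.

For example, let $F=x_1^d+x_2^d$, $x=(1,u)$ and $y=(1,v)$. Then
\[ \Psi_{(1,1,d-2,d)}=(1-u^dv^d)\,\frac{v^{d-2}-u^{d-2}}{v-u}. \]
The first factor accounts for the $d$ involutions $u\mapsto\zeta/u$ with $\zeta^d=1$.
Of the second factor, only $v+u$ (for even $d$) divides all the other $\Psi_\bi$.

\subsection{}
For covariants $A,B$ of the same degree and weight, let
\[ [A,B]=A(x)\,B(y)-B(x)\,A(y). \]
Let $N_F$ be the Sylvester matrix of the forms
\begin{equation}\label{brackets}
[T^2,H^3],\qquad [F^2P_j,\,HP_{j-2}]\quad(4\le j\le d),
\end{equation}
with $e=6d-12$. It has $12d-24$ rows, and its entries have degree at most $12$ in $F$.

\begin{Theorem}\label{theorem.order}\sl
If $F$ is squarefree, then $\corank N_F=|\Aut F|$.
\end{Theorem}

\begin{Corollary}\label{corollary.strata}\sl
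For squarefree $F$, the ranks of $M_F$ and $N_F$ determine $\Aut F$ up to conjugacy.
Hence the set of squarefree $d$-ics with a prescribed group is defined by the
vanishing and nonvanishing of explicit minors, of degree at most $144(d-2)$ in $F$.
\end{Corollary}
\demo
Attach to a finite subgroup of $PGL_2$ its order and its number of involutions.
A cyclic group gives $(m,0)$ or $(m,1)$. A dihedral group gives $(2m,m)$ or
$(2m,m+1)$ with $m\ge2$. The other groups give $(12,3)$, $(24,9)$ and $(60,15)$.
Thus the pair determines the conjugacy class. \qed

\subsection{A summary of results}\label{summary}
Theorem~\ref{main} is the principal result, and it is proved in \S\ref{section.main}.
The difficulty is that the equations $\Phi_\bi=0$ at a single point $(x,y)$ need not
produce an involution, since too many polars may vanish there. We show that this
cannot happen along a whole curve. Theorem~\ref{theorem.order} is proved in
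\S\ref{section.order}.

In \S\ref{section.lower} we give two lower bounds. By the first, the least $\delta(d)$
such that $\cX_d$ is the zero set of equations of degree at most $\delta(d)$ satisfies
\[ 2d-2\le\delta(d)\le16d-24. \]
The degree in Corollary~\ref{corollary.strata} is likewise of the optimal order.
By the second, the ideal of $\cX_d$ needs at least
$\exp\big((\pi\sqrt{2/3}+o(1))\sqrt d\,\big)$ generators. We do not determine
generators for this ideal, or the exact value of $\delta(d)$.

Finally, Theorem~\ref{theorem.Y} gives the dimension, the degree and determinantal
equations for the variety $\cY(s)$ of every sign sequence. There the degree of the
equations is quadratic in $d$, and in general it has to be.

\section{Proof of the main theorem}\label{section.main}

\subsection{}
Let $R$ be either $\C$ or $\C[\varepsilon]/(\varepsilon^2)$. Call a sequence
$a_0,\dots,a_d$ in $R$ \emph{admissible} if
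\begin{itemize}
\item $a_0$ and $a_d$ are units,
\item of any two consecutive terms at least one is a unit, and
\item some three consecutive terms are units.
\end{itemize}

\begin{Lemma}\label{lemma.point}\sl
Let $F$ be a $d$-ic over $R$, and let $x,y$ be a basis of $R^2$. Assume that the
sequence of polars $a_i(x,y)$ is admissible, and that all the $\Phi_\bi(x,y)$ vanish.
Then there is a $g\in GL_2(R)$ of trace zero, such that $gx=y$ and $F\circ g$ is a unit
multiple of $F$.
\end{Lemma}
\demo
Let $I$ be the set of indices of the units. Suppose that $i\in I$ and $d-i\notin I$.
Then $d-i\pm1\in I$. For the quadruple $(i,i,d-i-1,d-i+1)$, the first term of
$\Phi_\bi$ is therefore a unit, while the second is not. This is impossible, so
$I=d-I$.

For $i\in I$, let $\rho_i=a_i/a_{d-i}$. Choose $m$ with $m,m+1,m+2\in I$, and put
$\theta=\rho_{m+1}/\rho_m$. The quadruple $(m,m+2,d-m-1,d-m-1)$ shows that
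$\rho_{m+2}/\rho_m=\theta^2$. Given any $i<d$, choose $k\in\{1,2\}$ with $i+k\in I$.
The quadruple $(i,m+k,d-m,d-i-k)$ gives
\[ a_i=\theta^{-k}\rho_{i+k}\,a_{d-i}. \]
By descending induction, $a_i=\lambda\,\theta^ia_{d-i}$ for all $i$, where
$\lambda=\rho_d\,\theta^{-d}$. Now define $g$ by $gx=y$ and $gy=\theta x$. The $i$-th
polar of $F\circ g$ at $(x,y)$ is $\theta^ia_{d-i}$, and hence
$F\circ g=\lambda^{-1}F$. \qed

\smallskip

A \emph{fibre} will mean a fibre of either projection of $\P^1\times\P^1$. The next
lemma is the key step.

\begin{Lemma}\label{lemma.curve}\sl
Let $F$ be stable. Let $\Gamma\subseteq\P^1\times\P^1$ be an irreducible curve, neither
a fibre nor the diagonal, on which all the $\Phi_\bi$ vanish. Then the sequence of
polars is admissible at a general point of $\Gamma$.
\end{Lemma}
\demo See \S\ref{proof.curve}. \qed

\subsection{}\label{easy.direction}
Let $\sigma$ be an involution of an arbitrary form $F$. Represent it by a matrix $g$
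with $g^2=1$, so that $F\circ g=\pm F$. For $y=gx$, we have $a_{d-i}=\pm a_i$ with the
same sign for all $i$. Hence every $\Phi_\bi$ vanishes on $\Gamma_\sigma$, and so does
every $\Psi_\bi$.

\subsection{The common factor}
Let $F$ be stable, and let $\Gamma$ be an irreducible curve on which all the $\Psi_\bi$
vanish. Since $T\ne0$ by Lemma~\ref{lemma.BO}, it follows from
Lemma~\ref{lemma.diagonal} that the $\Psi_\bi$ are not all zero, and that $\Gamma$ is
not the diagonal.

Suppose that $\Gamma$ is a fibre, say $\{[x]\}\times\P^1$. Let $m<d/2$ be the order of
vanishing of $F$ at $[x]$. For general $y$, we have $a_i(x,y)\ne0$ exactly when
$i\ge m$. If $m\ge1$, then for $\bi=(m,m,d-m-1,d-m+1)$ the first term of $\Phi_\bi$ is
nonzero, whereas the second contains $a_{m-1}=0$. If $m=0$, then
Lemma~\ref{lemma.point} gives an automorphism of $F$ taking $[x]$ to a general $[y]$,
although $\Aut F$ is finite. Hence $\Gamma$ is not a fibre.

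Now Lemmas~\ref{lemma.curve} and~\ref{lemma.point} show that a general point of
$\Gamma$ lies on the graph of an involution of $F$. There are finitely many of these,
so $\Gamma=\Gamma_\sigma$ for one of them.

It remains to see that $\Gamma_\sigma$ occurs only once. Otherwise, at a general point
of $\Gamma_\sigma$, a tangent vector transverse to the curve is a point $(x,y)$ over
$R=\C[\varepsilon]/(\varepsilon^2)$ to which Lemma~\ref{lemma.point} applies. The
stabiliser of $[F]$ is a finite group scheme in characteristic zero, hence reduced.
Therefore the resulting $g\in PGL_2(R)$ is constant. It agrees with $\sigma$ at a
general point of $\P^1$, so $g=\sigma$. But then $gx=y$ says that our vector is tangent
to $\Gamma_\sigma$. Together with \S\ref{easy.direction}, this proves part~(2).

\subsection{The boundary}
The condition $\corank M_F\ge1$ is closed, so it holds on all of $\cX_d$ by
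\S\ref{easy.direction}. A stable form which satisfies it has an involution by part~(2).
To prove the equivalence in part~(1), it is now enough to show that every form which
is not stable lies in $\cX_d$.

In a suitable affine coordinate $t$, a general such form has divisor
\[ \lceil d/2\rceil\,[0]+\sum_{i=1}^{\lfloor d/2\rfloor}[t_i],\qquad t_i\ne0,\infty. \]
Consider $\sum([t_i]+[\epsilon^2/t_i])$, with $[\epsilon]$ added if $d$ is odd. This
divisor is preserved by $t\mapsto\epsilon^2/t$, and it tends to the given one as
$\epsilon\to0$.

The span of the equations is $SL_2$-stable, because the $\Psi_\bi$ are covariant and
the Sylvester map is equivariant. This proves part~(1).

\subsection{The scheme structure}
Let $F_0$ be stable with a single involution $\sigma$, and let $W\subseteq S_d$ be the
eigenspace of $\sigma$ which contains $F_0$. The involutions in $PGL_2$ form a
two-dimensional conjugacy class, and a stable form has finitely many of them. Hence
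$SL_2\cdot W$ has dimension $\dim W+2$. We will show that the tangent space at $F_0$ to
the subscheme of $S_d$ defined by the minors lies in $W+\mathfrak{sl}_2\cdot F_0$. The
latter has dimension at most $\dim W+2$, so the subscheme is then smooth at $F_0$, and
part~(3) follows.

Let $F=F_0+\varepsilon F_1$ be a tangent vector, and fix a general $x\in\C^2$. Let
$f,f'\in R[y_1,y_2]$ be general $\C$-linear combinations of the $\Psi_\bi(x,y)$ formed
from $F$. Their resultant is a linear combination of maximal minors of $M_F$, hence it
is zero. By part~(2), their only common root modulo $\varepsilon$ is $\sigma[x]$, and
it is a simple root of $f$. It lifts to a root $y$ of $f$ over $R$, and the resultant
is a unit multiple of $f'(y)$. Thus $f'(y)=0$ for general $f'$, and so all the
$\Psi_\bi(x,y)$ vanish.

Lemma~\ref{lemma.point} now gives a $g$ of trace zero which preserves $F$ up to a unit,
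and which reduces to $\sigma$. In $PGL_2(R)$ it is conjugate to $\sigma$ by an element
congruent to $1$ modulo $\varepsilon$. Such an element therefore moves $F$ into
$W\otimes R$, which means that $F_1\in W+\mathfrak{sl}_2\cdot F_0$. The proof of
Theorem~\ref{main} is complete. \qed

\section{The order of the automorphism group}\label{section.order}

Let $F$ be squarefree. We prove Theorem~\ref{theorem.order} by showing that the
greatest common divisor of the forms~(\ref{brackets}) has divisor
$\sum_{g\in\Aut F}\Gamma_g$.

\subsection{}
Represent $g\in\Aut F$ by a matrix such that $F\circ g=F$. A covariant $A$ of weight
$w$ then satisfies $A\circ g=(\det g)^{-w}A$. Hence each form in~(\ref{brackets})
vanishes on $\Gamma_g$.

Conversely, a common component which is not a fibre is locally the graph of a map
preserving $J_3$ and $J_4$. By Lemma~\ref{lemma.BO} it is some $\Gamma_g$. It occurs
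only once in
\[ [T^2,H^3]=H(x)^3H(y)^3\,\big(J_3(x)-J_3(y)\big), \]
since $J_3$ is not constant.

\subsection{}
The forms~(\ref{brackets}) are antisymmetric, so it remains to exclude a common
component $\P^1\times\{[y]\}$. If there is one, then $H(y)=T(y)=0$, because $T^2$ and
$H^3$ are linearly independent. The Hessian is nonzero at a simple root, hence
$F(y)\ne0$. After a change of variables we may assume that $y=(1,0)$ and
\[ F(1,t)=1+b\,t^j+\text{higher terms},\qquad b\ne0,\quad 2\le j\le d. \]
For $1\le r\le j$, the polar $a_r((1,t),(0,1))$ vanishes to order exactly $j-r$ at
$t=0$. Let $2\le k\le j$. In the source of $P_k$, the term involving $a_k$ has order
$j-k$, and every other term has order at least $2j-k$. Hence $P_k$ vanishes to order
exactly $j-k$ at $[y]$.

Since $H(y)=T(y)=0$, this forces $j\ge4$. It also shows that $P_j(y)\ne0$, and that
$P_{j-2}$ is not the zero form. Therefore
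\[ [F^2P_j,HP_{j-2}](x,y)=-H(x)\,P_{j-2}(x)\,F(y)^2\,P_j(y) \]
does not vanish identically in $x$, a contradiction. \qed

\section{Lower bounds}\label{section.lower}

\subsection{The degree of the equations}

\begin{Proposition}\sl
There is a squarefree $d$-ic $F$ with $\Aut F=1$ which has the following property.
Every homogeneous polynomial of degree less than $2d-2$ which vanishes on the
squarefree forms in involution also vanishes at $F$.
\end{Proposition}
\demo
Let $L\simeq\P^3$ be the space of forms
\[ \alpha\,x_1^d+\beta\,x_1^{d-1}x_2+\beta'x_1x_2^{d-1}+\alpha'x_2^d. \]
For $\tau\ne0$ and $\eta=\pm1$, the equations $\alpha'=\eta\tau^d\alpha$ and
$\beta'=\eta\tau^{d-2}\beta$ define a line in $L$. Its general member is squarefree,
and has the involution which interchanges $x_1$ and $\tau x_2$. These lines contain
every point with nonzero coordinates on the surface
\[ (\alpha')^{d-2}\beta^d=\alpha^{d-2}(\beta')^d, \]
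as one sees by taking $\tau^2=\alpha'\beta/(\alpha\beta')$. The surface is reduced of
degree $2d-2$, and contains no coordinate plane. Hence a polynomial as in the
statement vanishes on all of $L$.

Now let $F=\alpha x_1^d+x_1^{d-1}x_2+x_2^d$ with $\alpha$ general. Up to a scalar, its
Hessian is
\[ x_1^{d-3}\,\big[\,d\,x_2^{d-2}\,(d\alpha\,x_1+(d-2)\,x_2)-x_1^{d-1}\,\big]. \]
Both $F$ and the expression in brackets are squarefree, since this is so for
$\alpha=0$. Thus $x_1$ is the only repeated factor of the Hessian, and an automorphism
of $F$ is an affine map in $t=x_2/x_1$. It fixes the centroid $0$ of the roots of
$t^d+t+\alpha$. Comparing the last two terms of this polynomial, we see that it is the
identity. \qed

\subsection{The number of generators}
The binomials in the next proof are of the kind attached to partition identities
in~\cite[Ch.~6--7]{Sturmfels}.

\begin{Proposition}\sl
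Let $\nu(d)$ be the number of partitions of $d$ with all parts in the range
$2\le i<d/2$, and at least one part odd. Then the ideal of $\cX_d$ needs at least
$\nu(d)$ generators.
\end{Proposition}

The Hardy--Ramanujan formula gives $\log\nu(d)\sim\pi\sqrt{2d/3}$.

\smallskip

\demo
Let $F_0=x_1^d+x_2^d$, and let $\Sigma$ be the affine space of forms
$F_0+\sum_{i=2}^{d-2}c_i\,x_1^{d-i}x_2^i$. The action map $GL_2\times\Sigma\to S_d$ is
\'etale at $(1,F_0)$. Hence generators for the ideal of $\cX_d$ restrict to generators
for the radical ideal of the germ of $\cX_d\cap\Sigma$ at $F_0$.

The stabiliser of $F_0$ in $GL_2$ consists of the monomial matrices whose nonzero
entries are $d$-th roots of unity, and it preserves $\Sigma$. An automorphism is
determined by its action on the roots, so an involution of a form $F\in\Sigma$ near
$F_0$ is close to an involution of $F_0$. Choose nearby matrices $g,g_0$ for them,
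which fix $F,F_0$ respectively. Then $F\circ(gg_0^{-1})=F\circ g_0^{-1}\in\Sigma$, and
the local injectivity of the action map forces $g=g_0$. Thus the germ is the union of
the linear spaces
\[ \Sigma_\zeta=\{c_i=\zeta^ic_{d-i}\text{ for all }i\},\qquad\zeta^d=1, \]
together with $\{c_i=0\text{ for odd }i\}$ if $d$ is even. Let $\mathfrak a$ be the
ideal of this union, and $\mathfrak m=(c_2,\dots,c_{d-2})$.

Write $c_\lambda=\prod c_{\lambda_j}$. For each partition $\lambda$ in the statement,
the binomial $c_\lambda-\prod c_{d-\lambda_j}$ lies in $\mathfrak a$. Let $\kappa$ be a
proper sub-multiset of $\lambda$, and $f\in\mathfrak a$. Substitute $c_i=\zeta^iu_i$
and $c_{d-i}=u_i$ for $i<d/2$ into $f$, with $c_{d/2}=0$ if $d$ is even. The
coefficient of $\prod u_{\kappa_j}$ is a polynomial in $\zeta$ of degree at most
$|\kappa|<d$. It vanishes at all $d$-th roots of unity, so it is zero. Its coefficient
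at $\zeta^{|\kappa|}$ is the coefficient of $c_\kappa$ in $f$.

Hence $c_\kappa$ occurs in no element of $\mathfrak a$, and so $c_\lambda$ occurs in no
element of $\mathfrak{ma}$. Our binomials are therefore linearly independent in
$\mathfrak a/\mathfrak{ma}$. \qed

\section{The varieties $\cY(s)$}

\subsection{}
A \emph{sign sequence} is a sequence $s=(s_0,\dots,s_d)$ with $s_i=\pm1$ and
$s_{d-i}=(-1)^ds_i$. Let
\[ E=\{i:s_i=1\},\qquad K=\{i:s_i=-1\}=\{k_0<\dots<k_{c-1}\}, \]
and $p=|E|=d+1-c$. We assume that $p\ge1$. Notice that $d-E=E$ for even $d$, and
$d-E=K$ for odd $d$.

Let $W$ be the span of the monomials $x_1^{d-i}x_2^i$ with $i\in E$.
By~\cite[Theorem 4.1]{AC}, the variety $\cY(s)$ is the closure of $SL_2\cdot\P W$, and
this may be taken as its definition here. Let
\[ D(s)=\sum_{\substack{0\le i,j<c\\ i\ne j}}(d-k_i-i)\,(k_j-j). \]

\begin{Theorem}\label{theorem.Y}\sl
\begin{enumerate}
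\item If $c\le2$, then $\cY(s)=\P^d$.
\item If $d=2n+1$ and $E$ or $K$ equals $\{0,\dots,n\}$, then $\cY(s)$ has dimension
$n+1$ and degree $(n+1)^2$.
\item In all other cases, $\cY(s)$ has dimension $p+1$ and degree $D(s)/\mu$. Here
$\mu=1$ for odd $d$ and $\mu=2$ for even $d$, except that $\mu=6$ when $d=6$ and
$E=\{1,5\}$.
\item $\cY(s)$ is the zero set of the maximal minors of an equivariant matrix of linear
forms with $6d^2$ rows, which is constructed in \S\ref{Y.equations}.
\end{enumerate}
\end{Theorem}

The dimension in (2) was noted in~\cite[\S4.4]{AC}. Canonical forms with two missing
terms are treated in~\cite{Reznick}. For $p=2$ the variety is an orbit closure, whose
degree is also covered by~\cite{AF}.

\subsection{}
For $d=6$ and $E=\{2,4\}$, the theorem gives degree $18$, which agrees with the machine
computation in~\cite[\S4.8]{AC}. The variety $\cX_d$ is the union of the $\cY(s)$ for
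the two alternating sequences. If $d=2n+1$, these coincide and have degree
$\binom{n+1}2\binom{n+2}2$. If $d=2n$, their degrees are $\binom\tau2$ and
$\binom{\tau+1}2$, where $\tau=\binom{n+1}2$. This recovers the degrees $18$ and $15$
of the classical skew invariants.

For even $d$ and $K=\{0,d/2,d\}$, we get a hypersurface of degree $(d-1)(d-2)$. Hence
the order of magnitude in part~(4) cannot be lowered in general.

\subsection{A vector bundle}
For $0\le j<c$ and $z\in\C^2$, consider the divided difference
\[ A_j(x,y;z)=\frac1{(x\,y)^j}\sum_{i=0}^j
\frac{(x\,z)^{k_i}\,(y\,z)^{d-k_i}}{\prod_{l\le j,\;l\ne i}(k_i-k_l)}\;a_{k_i}(x,y). \]
By equivariance, it can be examined with $z=(0,1)$, $x=(1,u)$ and $y=x+\epsilon z$.
A $j$-th divided difference of the polynomial $k\mapsto\binom kr$ is $0$ for $r<j$, and
$1/j!$ for $r=j$. Hence~(\ref{taylor}) gives $A_j=a_j(x,z)/j!+O(\epsilon)$. In
particular $A_j$ is a polynomial, of orders $(d-j,d-j)$ in $(x,y)$.

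It follows that $A_0,\dots,A_j$ are independent linear forms in $F$ at every point
where $(x\,z)(y\,z)\ne0$. Off the diagonal, they have the same span there as
$a_{k_0},\dots,a_{k_j}$. As $z$ varies, their kernels therefore glue to a subbundle
$\cW_j$ of the trivial bundle $\cW_{-1}=S_d\otimes\cO$ on $\P^1\times\P^1$. On
$\cW_{j-1}$, the form $a_{k_j}$ is locally a unit multiple of $(x\,y)^jA_j$. Hence
\[ \cW_{j-1}/\cW_j\simeq\cO(d-k_j-j,\;k_j-j). \]

Let $\cW=\cW_{c-1}$ and $\mathcal Q=\cW_{-1}/\cW$, so that $c_2(\mathcal Q)=D(s)$. If
$e_1,e_2$ is the standard basis, then the fibre of $\cW$ at $o=([e_1],[e_2])$ is $W$.
The fibre at $([x],[x])$ consists of the forms vanishing to order at least $c$ at
$[x]$. The natural morphism
\[ \pi:\P\cW\lra\P^d \]
has image $\cY(s)$. Its source has dimension $p+1$, and the top self-intersection of
$\pi^*\cO(1)$ is the Segre number $s_2(\cW)=c_2(\mathcal Q)=D(s)$
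(see~\cite[\S3.1--3.2]{Fulton}).

\subsection{}
A form lies in $\cY(s)$ exactly when the section of $\mathcal Q$ which it defines has
a zero. If $c=1$, then $\mathcal Q=\cO(d/2,d/2)$. If $c=2$, then $K=\{k,d-k\}$ and
$D(s)=(d-k)(d-k-1)+k(k-1)>0$. In both cases every section has a zero. The case $c=0$
is trivial, so this proves~(1).

In case~(2), the map $(\ell,G)\mapsto\ell^{n+1}G$ from $\P^1\times\P^n$ is birational
onto $\cY(s)$. It pulls $\cO(1)$ back to $\cO(n+1,1)$, which gives the stated dimension
and degree.

\subsection{The equations}\label{Y.equations}
Expand each $A_j$ in monomials in $z$, and let $\mathfrak b$ be the ideal of
$\C[x_1,x_2,y_1,y_2]$ generated by the coefficients. Then $[F]\in\cY(s)$ if and only
if $\mathfrak b$ has a zero on $\P^1\times\P^1$. Take the matrix whose columns are all
the monomial multiples of these generators of orders $(3d-1,2d-1)$. It is linear in
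$F$, and has $6d^2$ rows. (These are the orders used in Dixon's
resultant~\cite{Dixon}.)

If $\mathfrak b$ has a zero, then the matrix is not surjective. If it has none, then
three general elements of $\mathfrak b$ of orders $(d,d)$ have no common zero. They
give an exact Koszul complex
\[ \begin{aligned}
0\lra\cO(-1,-d-1)&\lra\cO(d-1,-1)^3\\
&\lra\cO(2d-1,d-1)^3\lra\cO(3d-1,2d-1)\lra0.
\end{aligned} \]
The first two terms have no cohomology, so the last map is surjective on global
sections. This proves~(4).

\subsection{Uniqueness of the centre}
To prove~(3), we must show that a general $F\in W$ lies in $\cW_\xi$ for exactly $\mu$
points $\xi\in\P^1\times\P^1$. The points $o$ and $o'=([e_2],[e_1])$ both qualify when
$d$ is even. When $d$ is odd, $o$ qualifies and $o'$ does not.

No point of the diagonal qualifies. Indeed, by Bertini's theorem the roots of $F$ other
than $[e_1],[e_2]$ are simple. A root of multiplicity $c\ge3$ would therefore force $E$
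to be an initial or final segment of $\{0,\dots,d\}$, which is case~(2). From now on,
suppose that $F\in\cW_\xi$, where $\xi\ne o,o'$ is off the diagonal.

First let $p\le2$, so that $d$ is even. If $p=1$, then $F$ is a power of $x_1x_2$, and
there is no such $\xi$. If $p=2$, we may take $F=(x_1x_2)^e(x_1^m+x_2^m)$, and $F$ has
the same shape in a basis representing $\xi$. For $e\ge2$ this is impossible, since
$\xi$ would be the pair of multiple roots. For $e\le1$, the number $m\ge4$ is even, and
$\xi$ is the pair of fixed points of an automorphism of order $m$. In a finite subgroup
of $PGL_2$ all elements of this order have the same fixed points, unless $m=4$ and the
group is octahedral. That leaves $d=6$ and $E=\{1,5\}$, where the three axes of the
octahedron give $\mu=6$.

\subsection{}
Now let $p\ge3$, and define
\[ \operatorname{dist}(\xi_1,\xi_2)=p-\dim(\cW_{\xi_1}\cap\cW_{\xi_2}). \]
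This function is $SL_2$-invariant, lower semicontinuous, and satisfies the triangle
inequality. At two distinct points of the diagonal, its value is $\min(p,c)\ge3$. The
orbit of $o$ is dense, hence
\[ Z=\{\xi_1:\operatorname{dist}(o,\xi_1)\le2\} \]
has dimension at most one. Consequently, for each $r\ge2$, the spaces
$W\cap\cW_{\xi_1}$ of codimension $r$ in $W$ depend on fewer than $r$ parameters. Since
$F$ is general, we must have $\operatorname{dist}(o,\xi)\le1$.

Suppose that $o$ and $\xi$ consist of four distinct points of $\P^1$. Let $G_o,G_\xi$
be the tori which fix them. For $g\in G_o$ and $g'\in G_\xi$,
\[ \operatorname{dist}(o,gg'o)=\operatorname{dist}(o,g'o)\le
\operatorname{dist}(o,\xi)+\operatorname{dist}(g'\xi,g'o)\le2. \]
Write $o=(0,\infty)$. The ratio of the two coordinates is $G_o$-invariant. It is not
constant on $G_\xi\,o$, since it is $0$ at $o$ and tends to $1$ at either end of the
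orbit. Hence $G_oG_\xi\,o$ is a two-dimensional subset of $Z$, a contradiction.

\subsection{}
It remains to treat the case where $o$ and $\xi$ share exactly one point. After
interchanging $x_1,x_2$ if necessary (which replaces $E$ by $d-E$), it is the point
$t=\infty$ for the polynomial $f(t)=F(1,t)$. Then $\cW_\xi$ is defined by the equations
\[ f^{(k)}(u)=0\qquad(k\in K'), \]
where $u\ne0$, and $K'$ is $K$ or $d-K$. Let $m'<m$ be the two largest elements of $E$.
If $K'$ contains $k<k'$ with $k\le m'$ and $k'\le m$, then
\[ \binom{m'}{k}\binom m{k'}-\binom mk\binom{m'}{k'}>0. \]
The two corresponding equations are then independent on $W$, contrary to
$\operatorname{dist}(o,\xi)\le1$.

If $d$ is even, then $k_0<k_1\le d/2\le m'$, so such a pair exists. If $d=2n+1$ and
$K'=d-K=E$, take $(k,k')=(m',m)$. If $d=2n+1$ and $K'=K$, take $(k_0,k_1)$, unless
$k_0>m'$ or $k_1>m$. In the first event, $E$ contains $0,\dots,n-1$. In the second,
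$m\le n+1$, so $K$ contains $n+2,\dots,d$, and again $E$ contains $0,\dots,n-1$. As
case~(2) is excluded, $E=\{0,\dots,n-1,n+1\}$. But then $n\in K$, and $f^{(n)}(u)\ne0$
for general $f$. This proves Theorem~\ref{theorem.Y}. \qed

\section{Calculations with polars}\label{calculations}

We now prove Lemmas~\ref{lemma.diagonal}, \ref{lemma.curve} and~\ref{lemma.BO}. None of
the results of \S\S3--6 is used here.

\subsection{Expansion along the diagonal}\label{proof.diagonal}
Let $F(x)\ne0$, $y=x+\epsilon z$ and $m_r=a_r(x,z)/F(x)$. By~(\ref{taylor}),
\[ \log\frac{a_i(x,y)}{F(x)}=\sum_{r\ge1}L_r(i)\,\epsilon^r, \]
where $L_r$ is a polynomial in $i$ of degree at most $r$. The coefficient of $i^3$ in
$L_3$ is
\[ \frac{m_3-3m_1m_2+2m_1^3}{6}=\frac{(x\,z)^3\,T(x)}{6\,F(x)^3}. \]
Given a quadruple, let $w_l=i_l-d/2$, so that $\sum w_l=0$. The sum
\[ \sum_l\big(L_r(d/2+w_l)-L_r(d/2-w_l)\big) \]
vanishes for $r\le2$. For $r=3$, it is $2\sum w_l^3$ times the coefficient above. Since
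$(x\,y)=\epsilon\,(x\,z)$, it follows that $(x\,y)^3$ divides $\Phi_\bi$, and that
\[ \Psi_\bi(x,x)=\frac13\,\Big(\sum w_l^3\Big)\,F(x)\,T(x). \]
For $\bi=(1,1,d-2,d)$, we have $\sum w_l^3=3(d-2)$. This proves
Lemma~\ref{lemma.diagonal}. \qed

\subsection{Moving bases}
Let $x(t),y(t)$ be a holomorphic family of bases with $[x(t)]$ not constant. Write
$\dot x=\alpha x+\beta y$ and $\dot y=\gamma x+\delta y$. By the chain rule,
\begin{equation}\label{chain}
\dot a_i=(d-i)\,(\alpha\,a_i+\beta\,a_{i+1})+i\,(\gamma\,a_{i-1}+\delta\,a_i).
\end{equation}

\begin{Lemma}\label{lemma.constant}\sl
If $\alpha,\beta,\gamma,\delta$ and $a_1/a_0$ are constant, then $F$ is not stable.
\end{Lemma}
\demo
There is a one-parameter group $g_r$ in $GL_2$ such that $g_rx(t)=x(t+r)$.
By~(\ref{chain}), $\dot a_0/a_0$ is a constant $\lambda$. Hence
$F(g_rx(t))=e^{\lambda r}F(x(t))$ for all small $r,t$. Since $[x(t)]$ is not constant,
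we get $F\circ g_r=e^{\lambda r}F$, and $\Aut F$ is infinite. \qed

\subsection{Polars along a curve}\label{proof.curve}
Let $F$ and $\Gamma$ be as in Lemma~\ref{lemma.curve}. Parametrise $\Gamma$ near a
general point by bases with $(x\,y)=1$. Then $\delta=-\alpha$, and $\beta\gamma\ne0$
because $\Gamma$ is not a fibre. Replacing $(x,y)$ by $(\lambda x,\lambda^{-1}y)$
multiplies $\beta/\gamma$ by $\lambda^4$. After doing so with a suitable function
$\lambda$ and changing the parameter, we may assume that $\beta=\gamma=1$.
Now~(\ref{chain}) reads
\begin{equation}\label{recurrence}
\dot a_i=(d-i)\,a_{i+1}+i\,a_{i-1}+(d-2i)\,\alpha\,a_i.
\end{equation}
This system is unchanged by the substitution $a_i\mapsto a_{d-i}$,
$\alpha\mapsto-\alpha$.

Let $I$ be the set of $i$ such that $a_i$ is not identically zero on $\Gamma$. It
contains $0$ and $d$, since $a_0=F(x)$ and $a_d=F(y)$. If two consecutive polars were
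zero, then all would be zero by~(\ref{recurrence}). The quadruples $(i,i,d-i-1,d-i+1)$
then show that $I=d-I$. We have to prove that $I$ contains three consecutive integers.

First, $1\in I$. Otherwise $a_1=a_{d-1}=0$ on $\Gamma$. These equations say that
$[y]=\varphi([x])$ and $[x]=\varphi([y])$, where
\[ \varphi=[\,\partial F/\partial x_2:-\partial F/\partial x_1\,]. \]
Thus $\varphi\circ\varphi$ is the identity. But the degree of $\varphi$ is one less
than the number of distinct roots of $F$, which makes it at least $2$.

\subsection{}
Suppose that $I$ has no three consecutive elements. Then $a_2=a_{d-2}=0$, and
$3,d-3\in I$. Define
\[ u=\frac{a_0}{a_1},\quad v=(d-3)\,\frac{a_4}{a_3},\quad
u^*=\frac{a_d}{a_{d-1}},\quad v^*=(d-3)\,\frac{a_{d-4}}{a_{d-3}}. \]
Equations~(\ref{recurrence}) for $i=0,1$, and their mirror images, give
\begin{equation}\label{riccati}
\dot u=d-u^2+2\alpha u,\qquad \dot u^*=d-(u^*)^2-2\alpha u^*.
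\end{equation}
For $i=2$ we get $(d-2)\,a_3=-2a_1$. Hence $a_3$ and $a_1$ have the same logarithmic
derivative, that is, $v+(d-6)\alpha=u+(d-2)\alpha$. Therefore
\[ v=u+4\alpha,\qquad\text{and likewise}\qquad v^*=u^*-4\alpha. \]
The quadruple $(0,4,d-1,d-3)$ gives $uv=u^*v^*$, which now factors as
\[ (u+u^*)\,(v-u^*)=0. \]

If $u^*=-u$, then~(\ref{riccati}) gives $\dot u=-\dot u$. So $u$ is a nonzero constant,
and then $\alpha$ is constant by~(\ref{riccati}). This contradicts
Lemma~\ref{lemma.constant}.

If $u^*=v$, then $v\ne0$. Thus $3,4\in I$, and so $a_5=0$.
Equations~(\ref{recurrence}) for $i=3,4$ now give
\[ \dot v=4(d-3)-v^2-2\alpha v. \]
Comparing this with the equation for $u^*$ in~(\ref{riccati}), we find that
$4(d-3)=d$, i.e., $d=4$. This is excluded, and Lemma~\ref{lemma.curve} is proved. \qed

\subsection{The normalised basis}\label{proof.BO}
Finally we prove Lemma~\ref{lemma.BO}, by the moving frame method used in~\cite{BO}.
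The Hessian vanishes identically only for powers of linear forms, so $H\ne0$. Near a
point where $FH\ne0$, we can choose a lift $x(t)$ of the point and a second vector
$y(t)$ such that $(a_0,a_1,a_2)=(1,0,1)$. Choose the parameter so that $\beta=1$.
Equations~(\ref{chain}) for $i\le3$ give
\[ \alpha=0,\qquad\gamma=1-d,\qquad\delta=-\tfrac12(d-2)\,a_3, \]
\[ \dot a_3=(d-3)\,a_4-3(d-1)-\tfrac32(d-2)\,a_3^2. \]
Moreover $J_3=a_3^2/8$ and $J_4=(a_4+3)/2$. By Lemma~\ref{lemma.constant}, $a_3$ is not
constant, and hence neither is $J_3$.

Now compare such a basis over a variable point with one over its image under $\phi$.
After changing the sign of $y$ in one of them if necessary, they have the same $a_3$
and $a_4$. By the formula for $\dot a_3$, their parameters differ by a constant. Thus
the two bases satisfy the same linear differential equation, and so they differ by a
constant matrix $g$. This matrix induces $\phi$, and $F(gx(t))=1=F(x(t))$. Hence
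$F\circ g=F$. \qed

\end{document}
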